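\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mg{m_{3/2}}
\def\mir{\mu_{\rm mir}}
\def\MG{M_{\rm GUT}}
\def\xb{\bar x}
\def\cb{\bar c}
\def\te{\tilde e}
\def\Tr{{\rm Tr}\,}

\title{Mirage Unification Beyond One Loop\\ and the Determination of Modular Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mixed modulus-anomaly mediated SUSY breaking (MM-AMSB), soft terms evolved at one loop appear to unify at a mirage scale $\mir$. We extend the mirage solution of the renormalization group equations to all orders and to arbitrary modular weights. The one-loop formulae keep their form if the weights are replaced by effective weights, which do not depend on the ratio of modulus to anomaly mediation. We derive a counting rule that gives these weights, order by order, from the running of the supersymmetric couplings. We evaluate them at next-to-leading logarithmic order in the MSSM. The mirage scale and the matter modular weight then follow algebraically from the bino, wino and selectron mass parameters, even if $\mir$ lies beyond a Landau pole. For such a case, Baer, Park, Tata and Wang found that one-loop reconstruction misses the unified gaugino mass by 10\% and $\mir$ by a factor of about 50. Our formulae predict 9\% and 45. Applied to their results, they reduce the largest error in the modular weight from 0.23 to 0.03 for $\te_R$, and from 0.45 to 0.09 for $\te_L$. Finally, we obtain the two-loop Higgs soft mass at a TeV mirage scale.
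\end{abstract}

\section{Introduction}

String theory can be confronted with data only once its moduli are stabilized and supersymmetry is broken. In the flux compactifications of Kachru {\it et al.} \cite{kklt}, both are achieved in a way that leaves a recognizable imprint on the sparticle spectrum. The volume modulus has a suppressed $F$-term, so that its contribution to the soft SUSY breaking (SSB) terms competes with that of anomaly mediation \cite{choi,amsb}. The modulus contribution depends on the modular weights $n_i$ of the chiral superfields, and these record where the fields reside in the extra dimensions. Toroidal examples give $n_i=0,\frac12$ or $1$, while other geometries allow values such as $\frac23$.

To specify the resulting MM-AMSB model, let $\tau=\ln(Q^2/\MG^2)$. We write $x_a=g_a^2/16\pi^2$ for the gauge couplings and $x_y=|y|^2/16\pi^2$ for the Yukawa couplings, and let $I$ run over both. We assume that the anomalous dimensions $\gamma_i$ are diagonal and depend only on the $x_I$, as in the MSSM without flavor mixing. With the sign conventions of Ref.~\cite{mv}, define
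\be
f_I=\frac{d\ln x_I}{d\tau},\qquad v_I=(M_a,\,-A_y),\qquad D_r=\sum_I r_I\frac{\partial}{\partial\ln x_I}.
\ee
The coefficients $r_I$ are held fixed when $D_r$ is applied twice. Let $c_i=1-n_i$, $p_a=1$ and $p_y=\sum_{i\in y}c_i$, where the sum is over the three fields in the coupling $y$. The SSB parameters at $Q=\MG$ are then
\be
v_I=M_0\,p_I+\mg f_I,\qquad
m_i^2=M_0^2c_i+2M_0\mg D_p\gamma_i+\mg^2D_f\gamma_i .
\label{bc}
\ee
Here $M_0=\alpha\,\mg/16\pi^2$ is real, and $\alpha$ is defined as in Refs.~\cite{flm,bptw}. With one-loop $f_I$ and $\gamma_i$, these are the boundary conditions of Ref.~\cite{bptw}.

In Ref.~\cite{cjo}, Choi, Jeong and Okumura solved the one-loop renormalization group equations (RGEs) for this model. They showed that $M_a=M_0$ and $m_i^2=c_iM_0^2$ at
\be
\mir=\MG\,e^{-8\pi^2/\alpha}.
\ee
The scalar relation requires $\Tr Yc=0$, where $Y$ is hypercharge, and $p_y=1$ for every relevant Yukawa coupling. In Refs.~\cite{kn,cjko}, a mirage scale near 1~TeV was used to reduce fine-tuning, with the residual Higgs soft mass estimated to be of loop order. In Refs.~\cite{deflected,wang}, the one-loop solution was extended to include gauge messengers. Two-loop violations of mirage unification have been seen numerically \cite{bptw1,alt}, but analytic work continues to use the one-loop formulae; see Ref.~\cite{jt} for a recent example.

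In Ref.~\cite{bptw2}, it was proposed to measure modular weights through the ratio $m_i^2/M_a^2$ at $\mir$. In Ref.~\cite{bptw}, Baer, Park, Tata and Wang surveyed nine choices of Higgs and matter weights $(n_H,n_m)$. They tested this proposal at small negative $\alpha$, where bino-wino co-annihilation gives an acceptable relic density and $\mir\gg\MG$. They found large systematic errors, which they presumed to come from higher loops and finite corrections. They concluded that a quantitative extraction might have to wait until all weak scale SSB parameters are known. Later reconstructions use one-loop RG invariants \cite{cdsw,hb,hpt}. Invariants are also known beyond one loop \cite{ky,bdkv}, but the systematic search of Ref.~\cite{bdkv} found that few survive. Numerical fits, as in Ref.~\cite{sfitter}, can of course include two-loop running point by point.

In this paper, we give the mirage solution to all orders and use it to treat the case left open in Ref.~\cite{bptw}. In Sec.~2, we state and derive the solution, Eqs.~(\ref{solv})--(\ref{rulec}). In Sec.~3, we evaluate it at next-to-leading logarithmic order in the MSSM, including the Higgs soft mass. In Sec.~4, we invert it and compare with Ref.~\cite{bptw}. We conclude in Sec.~5. All our numbers are hand evaluations of the displayed formulae.

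\section{Soft terms of MM-AMSB models to all orders}

\subsection{Renormalization group equations}

Our input is the set of exact RGEs in the NSVZ scheme \cite{nsvz,soft,aglr,jjp}. They are collected in Eqs.~(3)--(14) of Ref.~\cite{jjp}. With one term for each gauge factor, they read
\be
f_y=\sum_{i\in y}\gamma_i,\qquad
f_a=x_a\,\frac{b_a-2\sum_iS_a(i)\gamma_i}{1-2G_ax_a},
\label{rigid}
\ee
\be
\frac{dv_I}{d\tau}=D_vf_I,\qquad
\frac{dm_i^2}{d\tau}=\left(D_v^2+D_w\right)\gamma_i,
\label{rge}
\ee
where
\be
w_y=\sum_{i\in y}m_i^2,\qquad
w_a=\frac{M_a^2-2x_a\sum_iS_a(i)m_i^2}{1-2G_ax_a}.
\label{w}
\ee
Here $S_a(i)$ is the total Dynkin index of multiplet $i$, $G_a$ is the adjoint Casimir, and $b_a=\sum_iS_a(i)-3G_a$. Through two loops these are the usual $\overline{\rm DR}'$ equations \cite{mv}, which are all that Secs.~3 and 4 require.

The hypercharge $D$-term adds a term proportional to $Y_i$ to $dm_i^2/d\tau$. Gauge invariance gives $\sum_{i\in y}Y_i=0$, and anomaly cancellation gives $\sum_iS_a(i)Y_i=0$. A shift of $m_i^2$ along $Y_i$ therefore drops out of (\ref{w}). The only effect of this term is to add $Y_i\xi(\tau)$, with $\xi(0)=0$, to a solution of (\ref{rge}) \cite{fi}.

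Let $x(\tau;x^0)$ be the running couplings with GUT scale values $x^0$, and let $z_i(\tau;x^0)=\int_0^\tau\gamma_i\,d\tau'$. We denote the $L$-loop terms of $f$ and $\gamma$ by $f^{[L]}$ and $\gamma^{[L]}$. They are homogeneous of degree $L$ in $x$. Multiply them by $\epsilon^{L-1}$ and expand the resulting solution as
\be
\ln x_I=\sum_{k\ge0}\epsilon^k\ell_I^{(k)}(\tau;x^0),\qquad
z_i=\sum_{k\ge0}\epsilon^kz_i^{(k)}(\tau;x^0).
\label{logs}
\ee
The terms with $k=0$ sum the leading logarithms (LL), those with $k=1$ the next-to-leading logarithms (NLL), and so on. At fixed $x^0\tau$, the $k$th correction is of order $x^k$. Our all-order statements hold term by term in this expansion.

\subsection{The mirage solution}

Define
\be
\lambda=\mg+M_0\tau=M_0\ln\frac{Q^2}{\mir^2}.
\ee
Our main result is that, for any modular weights, the SSB parameters at the scale $Q$ are
\begin{align}
v_I&=M_0\,u_I+\lambda f_I,\label{solv}\\
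m_i^2&=M_0^2\,\cb_i+2M_0\lambda\,D_u\gamma_i+\lambda^2D_f\gamma_i+Y_i\xi .\label{solm}
\end{align}
The functions $f_I$ and $\gamma_i$ are evaluated at $Q$. The effective weights $u_I$ and $\cb_i$ are {\it independent of $\alpha$ and $\mg$}, and are given by
\begin{align}
u_I&=1+\sum_{k\ge0}(k+\Delta)\,\ell_I^{(k)},\label{ruleu}\\
\cb_i&=c_i+\sum_{k\ge0}\Big[(k+\Delta)(k+\Delta+1)+\sum_a\chi_a\frac{\partial}{\partial\ln x_a^0}\Big]z_i^{(k)},\label{rulec}
\end{align}
where
\be
\Delta=\sum_y(p_y-1)\frac{\partial}{\partial\ln x_y^0},\qquad
\chi_a=-\frac{2x_a^0\sigma_a}{1-2G_ax_a^0},\qquad
\sigma_a=\sum_iS_a(i)c_i-G_a .
\label{defs}
\ee

At LL order we keep $k=0$ and drop $\chi_a$, which is of order $x$. If all $p_y=1$, then $\Delta=0$, $u_I=1$ and $\cb_i=c_i$, and we recover the solution of Ref.~\cite{cjo}. In general, setting $\lambda=0$ shows that $u_I-1$ and $\cb_i-c_i$, together with $\xi$, are the complete violation of mirage unification.

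\subsection{Derivation}

The derivation has three steps. The first uses the known idea that soft terms are Taylor coefficients of supersymmetric solutions \cite{aglr,kazakov}. The second has a one-loop precursor in Ref.~\cite{deflected}, where the mirage solution is reconstructed from that of pure modulus mediation. The third is a scaling argument, which yields the counting rule.

\paragraph{A family of supersymmetric solutions.}
Introduce a real parameter $s$, set $\chi_y=0$, and define
\begin{gather}
\ln x_I^0(s)=\ln x_I^0+sM_0p_I+\tfrac12s^2M_0^2(p_I+\chi_I),\label{curve}\\
\tilde x=x\big(\tau+s\mg;\,x^0(s)\big),\qquad
\tilde z_i=z_i\big(\tau+s\mg;\,x^0(s)\big)+\tfrac12s^2M_0^2c_i .
\end{gather}
For every $s$, we have $d\ln\tilde x_I/d\tau=f_I(\tilde x)$ and $d\tilde z_i/d\tau=\gamma_i(\tilde x)$. At $s=0$, put
\be
v_I=\partial_s\ln\tilde x_I,\qquad w'_I=\partial_s^2\ln\tilde x_I,\qquad m_i^2=\partial_s^2\tilde z_i .
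\label{jets}
\ee
By the chain rule, these satisfy (\ref{rge}) with $w'$ in place of $w$. Expanding in $s$ at $\tau=0$ gives (\ref{bc}).

It remains to show that $w'=w$. Integrating (\ref{rigid}) gives
\begin{align}
\ln\tilde x_y-\sum_{i\in y}\tilde z_i&=\ln x_y^0(s)-\tfrac12s^2M_0^2p_y,\label{con1}\\
\frac1{\tilde x_a}+2G_a\ln\tilde x_a-2\sum_iS_a(i)\tilde z_i
&=\frac1{x_a^0(s)}+2G_a\ln x_a^0(s)\nonumber\\
&\quad-s^2M_0^2\sum_iS_a(i)c_i-b_a(\tau+s\mg).\label{con2}
\end{align}
The right side of (\ref{con1}) is linear in $s$, so $w'_y=w_y$. Two derivatives of (\ref{con2}) give
\be
\frac{M_a^2-w_a'}{x_a}+2G_aw_a'-2\sum_iS_a(i)m_i^2
=-M_0^2\Big[\chi_a\frac{1-2G_ax_a^0}{x_a^0}+2\sigma_a\Big]=0,
\ee
so $w'_a=w_a$. Thus (\ref{jets}) is the solution of (\ref{rge}) with boundary values (\ref{bc}).

\paragraph{Separating the dependence on $\alpha$.}
Let $T=1-sM_0$, so that $\tau+s\mg=T\tau+s\lambda$. Then $(\tilde x,\tilde z)$ is obtained by evolving
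\be
x^\circ=x\big(T\tau;\,x^0(s)\big),\qquad
z_i^\circ=z_i\big(T\tau;\,x^0(s)\big)+\tfrac12s^2M_0^2c_i
\ee
through a further interval $s\lambda$:
\begin{align}
\ln\tilde x_I&=\ln x_I^\circ+s\lambda f_I+O(s^2),\nonumber\\
\tilde z_i&=z_i^\circ+s\lambda\,\gamma_i(x^\circ)+\tfrac12s^2\lambda^2D_f\gamma_i+O(s^3).\label{flow}
\end{align}
The quantities $x^\circ$ and $z^\circ$ do not involve $\mg$, and they involve $M_0$ only through $sM_0$. We may therefore define $u_I$ and $\cb_i$, independent of both masses, by $\partial_s\ln x_I^\circ=M_0u_I$ and $\partial_s^2z_i^\circ=M_0^2\cb_i$ at $s=0$. Since $\gamma_i(x^\circ)=\gamma_i+sM_0D_u\gamma_i+O(s^2)$, inserting (\ref{flow}) in (\ref{jets}) gives (\ref{solv}) and (\ref{solm}).

\paragraph{The counting rule.}
For any initial values $X$, consider $x'(\tau)=T\,x(T\tau;X/T)$ and $z'(\tau)=z(T\tau;X/T)$. We have $x'(0)=X$, and homogeneity gives
\be
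\frac{d\ln x_I'}{d\tau}=\sum_LT^{1-L}f_I^{[L]}(x'),\qquad
\frac{dz_i'}{d\tau}=\sum_LT^{1-L}\gamma_i^{[L]}(x').
\ee
Hence $(x',z')$ is the solution (\ref{logs}) with $\epsilon=1/T$. Now choose $X=Tx^0(s)$. Since $-\ln T=sM_0+\frac12s^2M_0^2+O(s^3)$, Eq.~(\ref{curve}) becomes
\be
\ln X_I=\ln x_I^0-(p_I-1)\ln T+\tfrac12s^2M_0^2\chi_I+O(s^3).
\ee
The shift by $-(p_I-1)\ln T$ is generated by the operator $T^{-\Delta}$. Therefore
\begin{align}
\ln x_I^\circ&=-\ln T+\sum_kT^{-(k+\Delta)}\ell_I^{(k)}+O(s^2),\\
z_i^\circ&=\sum_kT^{-(k+\Delta)}z_i^{(k)}
+\tfrac12s^2M_0^2\Big[c_i+\sum_a\chi_a\frac{\partial z_i}{\partial\ln x_a^0}\Big]+O(s^3).
\end{align}
Using $T^{-n}=1+n\,sM_0+\frac12n(n+1)s^2M_0^2+\dots$ with $n=k+\Delta$, we obtain (\ref{ruleu}) and (\ref{rulec}). This completes the derivation.

Only couplings between $Q$ and $\MG$ have entered. This matters because $\mir$ lies beyond the one-loop Landau pole of $g_1$ whenever $-b_1g_{\rm GUT}^2<\alpha<0$, that is, for $-3.3\lesssim\alpha<0$. The bino-wino co-annihilation regions of Ref.~\cite{bptw} lie in this interval. Our solution is polynomial in $M_0$ and $\mg$, and is regular there.

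\section{Effective modular weights in the MSSM}

We now take $x_a^0=x_0$, a common matter weight $c_m=1-n_m$, and a common Higgs weight $c_H=1-n_H$. Then
\be
p_y-1=\delta\equiv2-n_H-2n_m,\qquad
\sigma_a=\big(6c_m+\tfrac35c_H,\ 6c_m+c_H-2,\ 6c_m-3\big).
\ee
The two-loop functions of Ref.~\cite{mv} can be written as
\begin{align}
f_a&=x_a\Big(b_a+\sum_bB_{ab}x_b-\sum_yK_{ay}x_y\Big),\qquad
\gamma_i^{[1]}=\sum_yd_{iy}x_y-2\sum_aC_a(i)x_a,\label{f2}\\
\gamma_i^{[2]}&=\big(\gamma_i^{[1]}\big)^2+2\sum_ab_aC_a(i)x_a^2-\sum_yd_{iy}x_yf_y^{[1]},\label{g2}
\end{align}
with $b_a=(\frac{33}5,1,-3)$, $y=(t,b,\tau)$ and
\be
B=\begin{pmatrix}199/25&27/5&88/5\\9/5&25&24\\11/5&9&14\end{pmatrix},\qquad
K=\begin{pmatrix}26/5&14/5&18/5\\6&6&2\\4&4&0\end{pmatrix}.
\ee
The $C_a(i)$ are quadratic Casimirs, with $C_1=\frac35Y^2$. For the matter doublet, singlet and Higgs field in a coupling, $d_{iy}=(1,2,3)$ for quarks and $(1,2,1)$ for leptons.

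\subsection{Gauginos and first generation sfermions}

A bar on $x$ denotes the one-loop solution, so that $1/\xb_a=1/x_0-b_a\tau$. Let $L_a=\ln(\xb_a/x_0)$ and $H_y=\int_0^\tau\xb_y\,d\tau'$. Integrating $d(1/x_a)/d\tau=-f_a/x_a$ gives, at NLL order,
\be
\frac1{x_a}=\frac1{\xb_a}-N_a,\qquad\ell_a^{(1)}=\xb_aN_a,\qquad
N_a=\sum_b\frac{B_{ab}}{b_b}L_b-\sum_yK_{ay}H_y .
\label{N}
\ee
The $\xb_a$ do not depend on the Yukawa couplings, so (\ref{ruleu}) becomes
\be
u_a=1+\xb_a\Big[\sum_b\frac{B_{ab}}{b_b}L_b-\sum_yK_{ay}(1+\Delta)H_y\Big].
\label{ua}
\ee

For a sfermion with negligible Yukawa couplings,
\be
z_i^{(0)}=-2\sum_a\frac{C_a(i)}{b_a}L_a,\qquad
z_i^{(1)}=\int_0^\tau\Big[\gamma_i^{[2]}(\xb)-2\sum_aC_a(i)\,\xb_a^2N_a\Big]d\tau',
\label{z1}
\ee
and $\partial z_i^{(0)}/\partial\ln x_a^0=-2C_a(i)\xb_a\tau$. The pure gauge integrals are elementary. Let $I_{ab}=\int_0^\tau\xb_a\xb_b\,d\tau'$ and $J_{ab}=\int_0^\tau\xb_a^2(L_b/b_b)\,d\tau'$. The identity $b_a\xb_a-b_b\xb_b=(b_a-b_b)\xb_a\xb_b/x_0$ and an integration by parts give
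\be
I_{aa}=\frac{\xb_a-x_0}{b_a},\qquad
I_{ab}=x_0\frac{L_a-L_b}{b_a-b_b}\ \ (a\ne b),\qquad
J_{ab}=\frac1{b_a}\Big(\frac{\xb_aL_b}{b_b}-I_{ab}\Big).
\ee
Equation (\ref{rulec}) then yields
\begin{align}
\cb_i=c_i+4\sum_aC_a(i)\Big\{&b_aI_{aa}+x_0\xb_a\tau\sigma_a+\sum_b\big[2C_b(i)I_{ab}-B_{ab}J_{ab}\big]\nonumber\\
&+\frac12\sum_yK_{ay}\int_0^\tau\xb_a^2\,(1+\Delta)(2+\Delta)H_y\,d\tau'\Big\}.
\label{ci}
\end{align}
Equations (\ref{ua}) and (\ref{ci}) hold for all weights and all $\tan\beta$, up to terms of order $x^2$.

At moderate $\tan\beta$ only the top coupling matters. Its one-loop solution is \cite{il}
\be
\xb_t=x_t^0E\,(1-\rho),\qquad E=e^{-\sum_a\kappa_aL_a/b_a},\qquad
\frac1{1-\rho}=1-6x_t^0\int_0^\tau E\,d\tau',
\ee
with $\kappa_a=(\frac{13}{15},3,\frac{16}3)$. It follows that $H_t=\frac16\ln(1-\rho)$ and $\Delta\rho=\delta\,\rho(1-\rho)$, so that
\begin{align}
6(1+\Delta)H_t&=\ln(1-\rho)-\delta\,\rho,\nonumber\\
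6(1+\Delta)(2+\Delta)H_t&=2\ln(1-\rho)-3\delta\,\rho-\delta^2\rho(1-\rho).
\end{align}

\subsection{The hypercharge $D$-term}

At two loops, $d\xi/d\tau=\frac35x_1\Tr[Ym^2(1-2\gamma^{[1]})]$ \cite{mv,fi}, where the trace runs over all components of all multiplets. Gauge invariance and anomaly cancellation give $\Tr Yd_y=\Tr YC_a=0$. From (\ref{f2}) and (\ref{g2}) we then have
\be
\Tr Y\gamma^{[1]}=0,\qquad\Tr Y\gamma^{[2]}=\Tr Y\big(\gamma^{[1]}\big)^2\equiv q .
\ee
Now insert (\ref{solm}) in $d\xi/d\tau$. The terms containing $\lambda$ have the form $D_r\gamma_i$, with $r=2M_0\lambda u+\lambda^2f$. Their contribution to the trace is $D_rq-2\Tr Y\gamma^{[1]}D_r\gamma^{[1]}=0$ at this order. The term $Y_i\xi$ contributes $f_1\xi$. Since $\Tr Yc=0$, integration gives
\be
\frac{\xi}{M_0^2}=\frac35\xb_1\int_0^\tau\Big\{(\tau-\tau')(1+\Delta)(2+\Delta)q
-2\Tr Y\gamma^{[1]}\big[c+\Delta(1+\Delta)z^{(0)}\big]\Big\}d\tau',
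\label{xi}
\ee
with the integrand evaluated on the one-loop solution. This too is independent of $\alpha$, and we absorb it by defining $\hat c_i=\cb_i+Y_i\xi/M_0^2$.

\subsection{Size of the corrections}

For illustration we take the round values $g_{\rm GUT}^2=0.5$, $y_t^2(\MG)=0.3$, $\MG=2\times10^{16}$~GeV and $Q=1$~TeV, so that $\tau=-61.25$. We neglect the other Yukawa couplings. The one-loop solution is listed in Table~\ref{tab:traj}. We evaluate the non-elementary integrals on this grid, using Simpson's rule for the full interval.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$\tau'/\tau$&0&1/4&1/2&3/4&1\\
\hline
$10^3\xb_1$&3.166&2.399&1.931&1.615&1.389\\
$10^3\xb_2$&3.166&3.020&2.886&2.764&2.652\\
$10^3\xb_3$&3.166&3.705&4.465&5.618&7.572\\
$10^3\xb_t$&1.90&2.46&3.13&3.97&5.14\\
$\rho$&0&0.181&0.366&0.541&0.697\\
\hline
\end{tabular}
\caption{One-loop couplings between $\MG$ and 1~TeV for the inputs given in the text.}
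\label{tab:traj}
\end{table}

We find $N_a=(-6.03,-10.44,-5.14)$, so that $10^3x_a=(1.377,2.581,7.29)$ and
\be
u_1=0.9916+0.0008\,\delta,\qquad u_2=0.9723+0.0018\,\delta,\qquad u_3=0.9611+0.0035\,\delta .
\label{unum}
\ee
The pure gauge parts of $10^3z_i^{(1)}$ are $-3.28$, $-6.91$ and $-25.3$ for $\te_R$, $\te_L$ and $\tilde Q$. Equation (\ref{xi}) gives $10^3\xi/M_0^2=0.85+0.19\,\delta-0.02\,\delta^2+1.0\,(c_H-c_m)$. Altogether,
\begin{align}
10^3(\hat c_{\te_R}-c_m)&=-5.5-4.9\,c_m+0.6\,c_H+0.4\,\delta+0.02\,\delta^2,\nonumber\\
10^3(\hat c_{\te_L}-c_m)&=-10.4-9.7\,c_m-2.1\,c_H+0.7\,\delta+0.16\,\delta^2,\label{cnum}\\
10^3(\hat c_{\tilde Q}-c_m)&=-19.7-56.5\,c_m-1.4\,c_H+4.4\,\delta+0.7\,\delta^2.\nonumber
\end{align}
For these couplings, the same numbers apply to all nine choices of weights in Ref.~\cite{bptw} and to every $\alpha$.

\subsection{The Higgs soft mass at a TeV mirage scale}

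Fields with a top Yukawa coupling need one more integral. At first order, a perturbation $\ell$ of $\ln x_t$ obeys $\ell=6P+R$. Here $P=\int_0^\tau\xb_t\ell\,d\tau'$, and $R$ is the integrated source. Solving $dP/d\tau=\xb_t(6P+R)$ gives
\be
P[R]=(1-\rho)\,x_t^0\int_0^\tau ER\,d\tau' .
\ee
The sources for $\ell_t^{(1)}$ and for the $\chi_a$ term of (\ref{rulec}) are, respectively,
\be
R_1=\int_0^\tau\Big[f_t^{[2]}(\xb)-\sum_a\kappa_a\xb_a^2N_a\Big]d\tau',\qquad
R_\chi=-\tau\sum_a\kappa_a\chi_a\xb_a .
\ee
For any field, $z_i^{(1)}$ is then the integral in (\ref{z1}), with the full $\gamma_i^{[2]}$, plus $d_{it}P[R_1]$. Likewise $z_i^{(0)}$ gains $d_{it}H_t$, and the $\chi_a$ term gains $d_{it}P[R_\chi]$. This fixes the stop and Higgs parameters for any weights.

Consider the model $(n_H,n_m)=(1,\frac12)$, for which $\delta=0$ and $m_{H_u}^2(\mir)$ vanishes at one loop. We obtain
\begin{align}
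\hat c_{H_u}={}&(\cb_{\te_L}-c_m)+2\int_0^\tau\xb_t\big(16\xb_3+\tfrac45\xb_1-9\xb_t\big)d\tau'\nonumber\\
&+6P[R_1]+3P[R_\chi]+\frac{\xi}{2M_0^2}.
\end{align}
At $Q=1$~TeV the five terms are $(-15.1,\,-20.5,\,17.6,\,1.1,\,0.2)\times10^{-3}$. For $\mir=1$~TeV, therefore,
\be
m_{H_u}^2(\mir)\simeq-0.017\,M_0^2\simeq-(0.13\,M_0)^2 .
\ee
This is the two-loop running contribution to the term left as $O(M_0^2/4\pi^2)$ in Ref.~\cite{cjko}. It has the sign needed for electroweak symmetry breaking, as was also found numerically in Ref.~\cite{bptw1}.

\section{Extracting $\mir$ and the modular weights for either sign of $\alpha$}

\subsection{Inversion formulae}

Because $u_a$ and $\hat c_i$ do not depend on $\alpha$, the solution can be inverted at the scale where the masses are measured. Equation (\ref{solv}) for $a=1,2$ gives, to all orders,
\be
M_0=\frac{f_1M_2-f_2M_1}{f_1u_2-f_2u_1},\qquad
\lambda=\frac{u_2M_1-u_1M_2}{f_1u_2-f_2u_1}.
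\label{inv1}
\ee
Then $\mg=\lambda-M_0\tau$ and $\mir=Q\,e^{-\lambda/2M_0}$. The denominator is independent of $\alpha$, and equals $(b_1-b_2)\xb_1\xb_2/x_0>0$ at LL order. For a selectron, (\ref{solm}) gives at NLL order
\be
\hat c_i=\frac1{M_0^2}\Big[m_i^2-\sum_{a=1,2}\big(2M_0\lambda u_a+\lambda^2f_a\big)\frac{\partial\gamma_i}{\partial\ln x_a}\Big],
\label{inv2}
\ee
where
\be
\gamma_{\te_R}=-\tfrac65x_1+\tfrac{234}{25}x_1^2,\qquad
\gamma_{\te_L}=-\tfrac3{10}x_1-\tfrac32x_2+\tfrac{207}{100}x_1^2+\tfrac9{10}x_1x_2+\tfrac{15}4x_2^2 .
\ee
The weight $n_m$ then follows from (\ref{cnum}). The weights enter (\ref{inv1}) only through the small $\delta$ terms in (\ref{unum}), so an LL estimate of $n_m$ suffices there. Varying $n_H$ from 0 to 1 changes $M_0$ by less than 0.3\%.

The only SSB parameters in (\ref{inv1}) and (\ref{inv2}) are $M_1$, $M_2$ and one selectron mass. Gluino, squark and trilinear parameters do appear in the two-loop RGEs, but our solution already contains their effect. The conversion of measured quantities to running parameters \cite{pbmz} involves the rest of the spectrum only at one loop, where its LL prediction is enough. The inversion becomes ill-conditioned only as $\alpha\to0$, when the modulus contribution itself disappears.

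If $M_3$ is also measured, (\ref{solv}) provides an all-order test of the model: the vectors $M_a$, $u_a$ and $f_a$ must be linearly dependent. For our inputs and $\delta=0$, this reads $M_3=5.04M_2-3.98M_1$. The one-loop test with the same couplings is $M_3=4.76M_2-3.76M_1$.

\subsection{A case study with $\mir\gg\MG$}

Section 6 of Ref.~\cite{bptw} considers $\alpha=-1.635$, $\mg=25$~TeV, $\tan\beta=10$, $n_H=0$ and $n_m=0,\frac12,1$. Thus $M_0=-258.8$~GeV, $\mir\simeq2\times10^{37}$~GeV and $\delta=2,1,0$. The spectrum was generated there with two-loop RGEs and then extrapolated with one-loop RGEs. Although this spectrum is light by present standards, it provides an independent check of our formulae.

One-loop extrapolation to the point where $M_1=M_2$ amounts to using (\ref{inv1}) with $u_a=1$ and $f_a=b_ax_a$. We denote its output by $M_0^*$ and $\mir^*$. The weight inferred in this way is
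\be
n_i^*=1-\frac{Z_i}{M_0^{*2}}+2\sum_a\frac{C_a(i)}{b_a},\qquad
Z_i=m_i^2+2\sum_a\frac{C_a(i)}{b_a}M_a^2 .
\label{naive}
\ee

With the inputs of Sec.~3.3, we have $\lambda=40.86$~TeV and $10^3f_{1,2}=(9.264,\,3.125)$, where we use $\xb_t$ in the two-loop term. For $n_m=0$, Eq.~(\ref{solv}) gives $M_1=121.4$~GeV and $M_2=-125.0$~GeV. For $n_m=0,\frac12,1$, Eq.~(\ref{solm}) gives, in units of $10^3$~GeV$^2$,
\be
m_{\te_R}^2=(75.4,\ 42.0,\ 8.6),\qquad m_{\te_L}^2=(126.8,\ 93.4,\ 60.0).
\ee

Before comparing, we must allow for the fact that Ref.~\cite{bptw} truncates (\ref{bc}) at one loop. This changes the GUT scale values by
\be
M_a:\ -\mg f_a^{[2]},\qquad
m_i^2:\ -2M_0\mg D_p\gamma_i^{[2]}-\mg^2\big(D_{f^{[1]}}\gamma_i^{[2]}+D_{f^{[2]}}\gamma_i^{[1]}\big).
\ee
The changes in $M_1$ and $M_2$ are $-7.0$ and $-11.8$~GeV. In units of $10^3$~GeV$^2$, those in $m_{\te_R}^2$ and $m_{\te_L}^2$ are $0.64$ and $2.49$, and that in $\Tr Ym^2$ is $S_0=(7.9,\,7.2,\,6.5)$.

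These changes are of NLL size, so they may be evolved at one loop. The gaugino mass shifts scale as $x_a/x_0$. The shifts in $Z_i$ are constant, apart from a term $Y_iS_0(x_1/x_0-1)/11$. We arrive at $M_1=118.3$~GeV and $M_2=-134.6$~GeV for $n_m=0$, and at
\be
Z_{\te_R}=(77.6,\ 44.3,\ 10.9),\qquad Z_{\te_L}=(159.5,\ 125.9,\ 92.4)
\ee
in the same units. The one-loop procedure should therefore return
\be
|M_0^*|=(234.9,\ 234.3,\ 233.7)\ {\rm GeV},\qquad \mir^*/\mir\simeq45\quad(n_m=0).
\ee
For $n_m=0$, Ref.~\cite{bptw} reports $232.5$~GeV and a factor of about 50.

The weights are compared in Table~\ref{tab:mod}. Our predictions are close to linear in $n_m$:
\be
n_{\te_R}^*\simeq-0.225+1.21\,n_m,\qquad n_{\te_L}^*\simeq-0.347+1.20\,n_m .
\label{lin}
\ee
Solving these for $n_m$, with the published central values on the left, gives the rows marked ``corrected''.

\begin{table}[ht]
\centering
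\begin{tabular}{llccc}
\hline
&&$n_m=0$&$n_m=\frac12$&$n_m=1$\\
\hline
$\te_R$&$n^*$, Ref.~\cite{bptw}&$-0.23$&$0.39$&$1.02$\\
&$n^*$, predicted&$-0.23$&$0.38$&$0.98$\\
&corrected $n_m$&$0.00$&$0.51$&$1.03$\\
\hline
$\te_L$&$n^*$, Ref.~\cite{bptw}&$-0.45$&$0.16$&$0.77$\\
&$n^*$, predicted&$-0.35$&$0.25$&$0.85$\\
&corrected $n_m$&$-0.09$&$0.42$&$0.93$\\
\hline
\end{tabular}
\caption{Matter modular weights for the case study. The first row of each block is formed from the central masses in Table~2 of Ref.~\cite{bptw} and the unified gaugino mass of 232.5~GeV quoted there. The second follows from Eq.~(\ref{naive}), and the third from Eq.~(\ref{lin}).}
\label{tab:mod}
\end{table}

We draw three conclusions from this comparison.
\begin{itemize}
\item NLL running accounts for 24 of the 26~GeV by which the unified gaugino mass was missed. No parameter has been fitted.
\item The largest error in the weight from $\te_R$ falls from 0.23 to 0.03. Reference~\cite{bptw} projects an experimental error of about $\pm0.05$ for $n_m=\frac12$. Both are well below the gap between $n_m=\frac12$ and $n_m=\frac23$.
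\item An offset of up to 0.09 remains for $\te_L$, and we have not traced it. Reference~\cite{bptw} starts from physical masses, which contain finite one-loop corrections and the threshold conventions of its spectrum code. We have not modeled these, and our couplings are only round values.
\end{itemize}

\section{Summary and Conclusions}

Mirage unification was found as a property of the one-loop RGEs. We have shown that it is the first term of an all-order solution, valid for any modular weights. All dependence on $\alpha$ is carried by $\beta$-functions and anomalous dimensions at the scale of the measurement, apart from a possible hypercharge $D$-term beyond NLL order. The rest of the running is contained in effective weights, which follow from the supersymmetric couplings by the counting rule (\ref{ruleu})--(\ref{rulec}).

In the MSSM, the effective weights differ from their one-loop values by 1--4\% for gauginos and by about 0.02 or less for selectrons. For $(n_H,n_m)=(1,\frac12)$ and $\mir=1$~TeV, two-loop running gives $m_{H_u}^2\simeq-0.017M_0^2$. Inverting the solution determines $\mir$ and $n_m$ from three SSB parameters, without evolution above $\MG$. It explains most of the systematic error found in Ref.~\cite{bptw}, and shows that a measurement of the whole spectrum is not needed to remove it.

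We have assumed that the MSSM holds up to $\MG$ with the boundary conditions (\ref{bc}). Loop corrections from GUT or string thresholds \cite{code} are formally of NLL size, and must be supplied by the ultraviolet theory. They can be added in the same way as the boundary shifts of Sec.~4.2. We have not revisited the relic density and detection rates of Ref.~\cite{bptw}.

\end{document}
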